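\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title[Metric characterization of pseudo-effective vector bundles]
{A short proof of the metric characterization \\ of pseudo-effective vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32J25, Secondary 14J60, 32L20}
\keywords{Singular Hermitian metric, pseudo-effective, weakly positive, big, nef, Nadel vanishing}

\begin{document}

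\begin{abstract}
Iwai characterized nef, big, pseudo-effective, and weakly positive vector bundles by Griffiths semipositive metrics on their twisted symmetric powers. We give a short proof of all four characterizations. The only analytic theorems we use are Nadel's vanishing theorem and Skoda's integrability lemma, and the required metrics are written down from global sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kodaira \cite{Kod} identified the ample line bundles with those carrying a smooth metric of positive curvature. Demailly \cite{Dem92} later found metric descriptions of nef, big, and pseudo-effective line bundles. In higher rank one passes to symmetric powers. Liu, Sun, and Yang \cite{LSY} showed that some symmetric power of an ample vector bundle is Griffiths positive, whereas a recent preprint of Du and Xie \cite{DX} gives an ample bundle that is not itself Griffiths semipositive.

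Our purpose is to give a short proof of the following theorem of Iwai, which covers the weaker notions of positivity.

\begin{thm}[{\cite[Theorem 1.2]{Iwa}}]\label{main}
For a holomorphic vector bundle $E$ on a smooth projective variety $X$, the following statements hold.
\begin{enumerate}
\item $E$ is nef if and only if, for some ample line bundle $A$ and all $k\ge1$, the bundle $\Sym^kE\otimes A$ carries a Griffiths semipositive smooth Hermitian metric.
\item $E$ is big if and only if, for some ample line bundle $A$ and some $k\ge1$, the bundle $\Sym^kE\otimes A^{-1}$ carries a Griffiths semipositive singular Hermitian metric.
\item $E$ is pseudo-effective if and only if, for some ample line bundle $A$ and all $k\ge1$, the bundle $\Sym^kE\otimes A$ carries a Griffiths semipositive singular Hermitian metric $h_k$.
\item $E$ is weakly positive if and only if there are $A$ and $h_k$ as in $(3)$ and a proper Zariski closed set $Z\subset X$ such that $\nu(\det h_k,x)<2$ for all $k\ge1$ and all $x\in X\setminus Z$.
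\end{enumerate}
\end{thm}

The definitions are those of \cite{Iwa} and are recalled in Section~\ref{sec:def}. In (4), the Lelong number of $h_k$ is that of its determinant, as in \cite[Corollary 4.2]{Iwa}.

Iwai treats the two directions by different methods. He obtains the metrics from the positivity theorem for direct images \cite{PT,HPS}. For the converse he solves a $\overline\partial$-equation with a logarithmic pole along a fiber of $\PP(E)$, using the injectivity theorem of Cao, Demailly, and Matsumura \cite{CDM} and the theorems of Siu and Skoda on Lelong numbers. Wu \cite[Proposition 1]{Wu} proved a K\"ahler analogue of (3) by gluing local Bergman metrics. The work closest to ours is Matsumura's \cite[Proposition 2.4]{Mat}, which extends (3) to torsion-free sheaves. He shows that the symmetric powers are generically generated after one fixed twist and builds the metrics from their sections, as we do. He finds these sections by extension theorems of Ohsawa--Takegoshi type, passing through conditions on non-nef and non-ample loci.

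Here both directions come from one statement, Proposition~\ref{key}, which turns a metric on $\OO_{\PP(E)}(k)$ into sections of $\Sym^kE$ at the cost of a fixed twist. It follows from Nadel vanishing and a Koszul complex, because the anticanonical bundle of $\PP(E)$ is relatively ample. We need no positivity of direct images, no extension or injectivity theorem, no analyticity of Lelong level sets, and no regularization of metrics. The proof also shows that one explicit bundle $A$ works in (1), (3), and (4).

The individual techniques are known. The Koszul argument is that of Castelnuovo--Mumford regularity \cite[Lecture 14]{Mum}, and its combination with Nadel vanishing is standard \cite[Corollary 1.5]{DEL}. For general morphisms, Fujino and Matsumura \cite[Corollary 1.7]{FM} derive a generation theorem like Proposition~\ref{key} from their injectivity theorem, following Koll\'ar. Lemma~\ref{induced} is a form of \cite[Proposition 2.3.5]{PT}, and Lemma~\ref{sections} is the construction of \cite[Section 4]{Hos}. We prove all three statements directly in Section~\ref{sec:metric}, and deduce Theorem~\ref{main} in Section~\ref{sec:proof}.

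\section{Definitions and known results}\label{sec:def}

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge1$, and vector bundles have positive rank. For a function $\varphi$ with values in $[-\infty,\infty)$ on a coordinate chart, we put
\[
\nu(\varphi,x)=\liminf_{z\to x}\frac{\varphi(z)}{\log|z-x|}.
\]
A \emph{semipositive metric} $g$ on a line bundle is a singular Hermitian metric that is written $e^{-\varphi}$ in each local frame, with $\varphi$ plurisubharmonic (psh) and finite almost everywhere. Its \emph{Lelong number} at $p$ is $\nu(g,p)=\nu(\varphi,p)\ge0$. Its \emph{multiplier ideal} $\JJ(g)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable. We use two classical theorems.

\begin{thm}[{Nadel \cite{Nad}; \cite[5.7 and 5.11]{Dem}}]\label{nadel}
Let $g$ be a semipositive metric on a line bundle $M$ over a smooth projective variety $Y$. Then $\JJ(g)$ is coherent, and for every ample line bundle $B$ on $Y$,
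\[
H^i(Y,K_Y\otimes B\otimes M\otimes\JJ(g))=0\qquad(i>0).
\]
\end{thm}

This is the usual statement, applied to the product of $g$ with a smooth metric of positive curvature on $B$.

\begin{thm}[{Skoda \cite{Sko}; \cite[Lemma 5.6]{Dem}}]\label{skoda}
If $g$ is a semipositive metric and $\nu(g,p)<2$, then $\JJ(g)$ is the unit ideal near $p$.
\end{thm}

Metrics on vector bundles are most easily described on the dual.

\begin{dfn}[{\cite[Section 2.2]{PT}}]
A \emph{Griffiths semipositive singular Hermitian metric} $h$ on a vector bundle $F$ is the dual of a family $h^*$ of semipositive Hermitian forms on the fibers of $F^*$ such that $h^*$ is positive definite almost everywhere and $\log|u|^2_{h^*}$ is psh (possibly $\equiv-\infty$) for every local holomorphic section $u$ of $F^*$. Using a local frame, we set
\[
\nu(\det h,x)=\nu(\log\det h^*,x).
\]
\end{dfn}

For smooth metrics this is Griffiths semipositivity in the usual sense. The diagonal entries of $h^*$ are exponentials of psh functions, so the matrix $h^*$ is locally bounded, and $\nu(\det h,x)\ge0$. Moreover,
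\begin{equation}\label{ae}
\nu(\det h,x)=0\quad\text{for almost every }x\in X.
\end{equation}
Indeed, in a chart, the $\liminf$ is at most $0$ at each non-isolated point of each set $\{\det h^*\ge1/m\}$, $m\ge1$. These sets cover almost all of the chart, and each has only countably many isolated points.

We turn to algebraic positivity. A vector bundle is \emph{generated at $x$} if its global sections span its fiber at $x$. This condition is Zariski open in $x$. We write $\pi\colon P=\PP(E)\to X$ for the bundle of one-dimensional quotients of $E$, so that $\pi_*\OO_P(k)=\Sym^kE$ for $k\ge0$.

\begin{dfn}[{see \cite[Definition 2.4]{Iwa}}]
A vector bundle $E$ on $X$ is
\begin{enumerate}
\item \emph{weakly positive at $x$} if for every $a\ge1$ and every ample line bundle $A$ there is $b\ge1$ such that $\Sym^{ab}E\otimes A^b$ is generated at $x$;
\item \emph{pseudo-effective} if it is weakly positive at some point;
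\item \emph{weakly positive} if it is weakly positive at all points of a nonempty Zariski open set;
\item \emph{big} if $\Sym^aE\otimes A^{-1}$ is pseudo-effective for some $a\ge1$ and some ample line bundle $A$;
\item \emph{nef} if $\OO_P(1)$ has nonnegative degree on every curve in $P$.
\end{enumerate}
\end{dfn}

\section{Metrics on \texorpdfstring{$\OO_{\PP(E)}(k)$}{O(k)} and global sections}\label{sec:metric}

We pass in turn from a metric on a symmetric power to a metric on $P$, from sections to a metric, and from a metric on $P$ to sections.

\begin{lem}\label{induced}
Let $L$ be a line bundle on $X$, let $k\ge1$, and let $h$ be a Griffiths semipositive singular Hermitian metric on $F=\Sym^kE\otimes L$. Then $M=\OO_P(k)\otimes\pi^*L$ has a semipositive metric $g$ such that
\[
\nu(g,p)\le\nu(\det h,\pi(p))\qquad\text{for all }p\in P.
\]
If $h$ is smooth, so is $g$.
\end{lem}

\begin{proof}
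Trivialize $F^*$ as $V\times\CC^N$ over a small coordinate ball $V$, and put $Q(z,w)=|w|^2_{h^*(z)}$. The eigenvalues of $h^*$ on $V$ are bounded by a constant $C$. Hence the smallest is at least $C^{1-N}\det h^*$, that is,
\begin{equation}\label{eigen}
Q(z,w)\ge C^{1-N}\det h^*(z)\,|w|^2.
\end{equation}
The function $\log Q$ is psh on $V\times\CC^N$. It is upper semicontinuous, since $Q$ is so in $z$ and is continuous in $w$ uniformly in $z$. It is subharmonic on each complex line, since such a line lies either in the graph of an affine section $w=u(z)$, or in a fiber, where $Q$ is a sum of squared moduli of linear forms.

The surjection $\pi^*F\to M$ makes $M^{-1}$ a subbundle of $\pi^*F^*$. Let $g$ be dual to the restriction of $\pi^*h^*$ to this subbundle. Take product coordinates $(z,\eta)$ near $p=(x,\eta_0)$. A local frame of $M^{-1}$ is a nowhere vanishing holomorphic map $w(z,\eta)\in\CC^N$, and in the dual frame $g=e^{-\varphi}$ with
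\[
\varphi(z,\eta)=\log Q(z,w(z,\eta)).
\]
Thus $\varphi$ is psh, and it is smooth if $h$ is. By \eqref{eigen}, we have $\varphi(z,\eta)\ge\log\det h^*(z)-C'$ near $p$ for a constant $C'$. So $\varphi$ is finite almost everywhere. Dividing by $\log|z-x|<0$ and letting $z\to x$ with $\eta=\eta_0$ gives $\nu(g,p)\le\nu(\det h,x)$.
\end{proof}

\begin{lem}\label{sections}
Suppose that the set $U$ of points at which a vector bundle $F$ is generated is nonempty. Then $F$ has a Griffiths semipositive singular Hermitian metric $h$ that is a smooth Hermitian metric on $U$. In particular, $\nu(\det h,x)=0$ for $x\in U$.
\end{lem}

\begin{proof}
Take a basis $(s_j)$ of $H^0(X,F)$ and set $|u|^2_{h^*}=\sum_j|u(s_j)|^2$ for $u\in F^*$. This form is smooth, and it is positive definite over the dense Zariski open set $U$. For a local holomorphic section $u$ the functions $u(s_j)$ are holomorphic, so $\log|u|^2_{h^*}$ is psh.
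\end{proof}

Both $\OO_P(1)$ and $K_P^{-1}$ are $\pi$-ample, the fibers of $\pi$ being projective spaces. We may therefore fix a very ample line bundle $H$ on $X$ such that
\begin{equation}\label{H}
\OO_P(1)\otimes\pi^*H\quad\text{and}\quad K_P^{-1}\otimes\pi^*H\quad\text{are ample.}
\end{equation}
It depends only on $X$ and $E$.

\begin{prop}\label{key}
Let $L$ be a line bundle on $X$, let $k\ge1$, and let $x\in X$. Suppose that $M=\OO_P(k)\otimes\pi^*L$ has a semipositive metric $g$ with $\nu(g,p)<2$ for all $p\in\pi^{-1}(x)$. Then $\Sym^kE\otimes L\otimes H^{n+1}$ is generated at $x$.
\end{prop}

\begin{proof}
Consider the coherent subsheaf $\FF=\pi_*(M\otimes\JJ(g))$ of $\pi_*M=\Sym^kE\otimes L$. By Theorem~\ref{skoda} and the properness of $\pi$, the two sheaves agree near $x$. So it suffices to show that $\FF\otimes H^{n+1}$ is globally generated.

Put $\GG_m=M\otimes\JJ(g)\otimes\pi^*H^m$, so that $\pi_*\GG_m=\FF\otimes H^m$. Theorem~\ref{nadel} with $B=K_P^{-1}\otimes\pi^*H^m$ gives
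\[
H^i(P,\GG_m)=0\qquad(i\ge1,\ m\ge1).
\]
Choose $t_0,\dots,t_n\in H^0(X,H)$ without common zeros. The Koszul complex of their pullbacks is an exact sequence of vector bundles on $P$. Tensoring it with $\GG_{m+1}$ gives an exact sequence
\[
0\to\GG_{m-n}\to\cdots\to\GG_{m-1}^{\oplus\binom{n+1}{2}}\to\GG_m^{\oplus(n+1)}\to\GG_{m+1}\to0.
\]
For $m\ge n+1$ no term has higher cohomology, so the sequence stays exact on global sections. Every section of $\FF\otimes H^{m+1}$ is then of the form $\sum_jt_js_j$ with $s_j\in H^0(X,\FF\otimes H^m)$. Hence, for $m\ge n+1$, global generation of $\FF\otimes H^{m+1}$ implies that of $\FF\otimes H^m$. By Serre's theorem $\FF\otimes H^m$ is globally generated for large $m$, and descending induction brings us to $m=n+1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first characterize weak positivity at one point.

\begin{thm}\label{point}
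Let $H$ be as in \eqref{H}. For $x\in X$, the following conditions are equivalent.
\begin{enumerate}
\item[(A)] $E$ is weakly positive at $x$.
\item[(B)] $\Sym^kE\otimes H^{n+2}$ is generated at $x$ for all $k\ge1$.
\item[(C)] For some ample line bundle $A$ and all $k\ge1$, the bundle $\Sym^kE\otimes A$ has a Griffiths semipositive singular Hermitian metric $h_k$ with $\nu(\det h_k,x)<2$.
\item[(D)] For some line bundle $L$ and all $k\ge1$, the bundle $\OO_P(k)\otimes\pi^*L$ has a semipositive metric whose Lelong numbers on $\pi^{-1}(x)$ are less than $2$.
\end{enumerate}
\end{thm}

\begin{proof}
(A) $\Rightarrow$ (B). Given $k$, choose $b$ such that $\Sym^{kb}E\otimes H^b$ is generated at $x$. Lemmas~\ref{sections} and~\ref{induced} give a semipositive metric $g$ on $(\OO_P(k)\otimes\pi^*H)^b$ whose Lelong numbers on $\pi^{-1}(x)$ vanish. Apply Proposition~\ref{key} to $g^{1/b}$, with $L=H$.

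(B) $\Rightarrow$ (C). This is Lemma~\ref{sections}, with $A=H^{n+2}$.

(C) $\Rightarrow$ (D). This is Lemma~\ref{induced}, with $L=A$.

(D) $\Rightarrow$ (A). Put $L'=L\otimes H^{n+1}$. By Proposition~\ref{key}, $\Sym^kE\otimes L'$ is generated at $x$ for all $k\ge1$. Given $a\ge1$ and an ample line bundle $A$, choose $b\ge1$ such that $A^b\otimes(L')^{-1}$ is globally generated. Then $\Sym^{ab}E\otimes A^b$ is generated at $x$.
\end{proof}

We now take the four parts of Theorem~\ref{main} in turn, beginning with pseudo-effective bundles.

\begin{proof}[Proof of Theorem \ref{main} (3)]
If $E$ is pseudo-effective, then (A), and hence (C), holds at some point. Conversely, suppose that the metrics $h_k$ are given. There are countably many of them, so by \eqref{ae} some point $x$ satisfies $\nu(\det h_k,x)=0$ for all $k$. Then (C), and hence (A), holds at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
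Suppose that (A) holds on a nonempty Zariski open set $U$. By (B) and Lemma~\ref{sections}, each $\Sym^kE\otimes H^{n+2}$ has a Griffiths semipositive singular Hermitian metric that is smooth on $U$. We take $Z=X\setminus U$. Conversely, the metric condition gives (C), and hence (A), at every point of $X\setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Suppose that $F=\Sym^aE\otimes A^{-1}$ is weakly positive at $x$, with $A$ ample. For some $b\ge1$, the bundle
\[
\Sym^{2b}F\otimes A^b=\Sym^{2b}(\Sym^aE)\otimes A^{-b}
\]
is generated at $x$. So is its quotient $\Sym^{2ab}E\otimes(A^b)^{-1}$, and Lemma~\ref{sections} provides the metric.

Conversely, let $h$ be a Griffiths semipositive singular Hermitian metric on $F=\Sym^kE\otimes A^{-1}$. By \eqref{ae}, choose $x$ with $\nu(\det h,x)=0$. Lemma~\ref{induced}, applied to $F=\Sym^1F$, gives a semipositive metric on $\OO_{\PP(F)}(1)$ whose Lelong numbers over $x$ vanish. Its powers show that $F$ satisfies (D) at $x$, with $L$ trivial. By Theorem~\ref{point} for $F$, the bundle $F$ is pseudo-effective. Thus $E$ is big.
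\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
If $E$ is nef, then by \eqref{H} each $\OO_P(k)\otimes\pi^*H$ with $k\ge1$ is ample, and so has a smooth semipositive metric. Thus (D), and hence (B), holds at every point. Lemma~\ref{sections} gives Griffiths semipositive smooth metrics on all the bundles $\Sym^kE\otimes H^{n+2}$.

Conversely, by Lemma~\ref{induced}, smooth Griffiths semipositive metrics on the bundles $\Sym^kE\otimes A$ induce smooth semipositive metrics on the bundles $\OO_P(k)\otimes\pi^*A$. For every curve $\Gamma\subset P$ we obtain
\[
k\,(\OO_P(1)\cdot\Gamma)+(\pi^*A\cdot\Gamma)\ge0\qquad(k\ge1).
\]
Dividing by $k$ and letting $k\to\infty$ shows that $E$ is nef.
\end{proof}

\end{document}
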